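\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\D{\mathbb{D}}
\def\mf#1{\mathfrak{#1}}
\def\g{\mathfrak{g}}\def\h{\mathfrak{h}}\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}\def\p{\mathfrak{p}}\def\f{\mathfrak{f}}
\def\s{\mathfrak{s}}\def\z{\mathfrak{z}}
\def\so{\mathfrak{so}}\def\su{\mathfrak{su}}\def\syp{\mathfrak{sp}}
\def\un{\mathfrak{u}}\def\aut{\mathfrak{aut}}
\def\la{\langle}\def\ra{\rangle}\def\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
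\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The classification of naturally reductive spaces in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the naturally reductive spaces of every dimension. Those without parallel vector fields correspond to weighted diagrams, built from semisimple subalgebras of compact simple Lie algebras and from orthogonal representations. A general irreducible space is determined by a product of such spaces and Euclidean planes, together with a positive semidefinite matrix which is unique up to a finite group. We decide which of the spaces are globally homogeneous and make the list explicit up to dimension 13.
\end{abstract}
\maketitle

\section{Introduction}
A naturally reductive structure on a Riemannian manifold is a metric connection whose torsion is a 3-form and for which torsion and curvature are parallel. Such structures were classified in dimensions $3$, $4$ and $5$ in \cite{TV,KV4,KV5}, in dimension $6$ in \cite{AFF}, and in dimensions $7$ and $8$ by Storm in \cite{St78}. To our knowledge no higher dimension has been completed.

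The closest general result is the structure theory of \cite{StNew,StStr}. It divides the spaces into type I and type II, according to whether the transvection algebra is semisimple. It then presents a space of type II as a $(\mf k,B)$-extension of the product of a space of type I and a Euclidean space. The spaces of type I, their metrics and the admissible algebras $\mf k$ remain to be found one dimension at a time, which is the task carried out in \cite{St78}. Here we solve the problem in all dimensions at once.

\subsection{Results}
We call a space a \emph{core} if its holonomy algebra fixes no non-zero vector. The classification has two parts.
\begin{enumerate}[\hspace{10pt}(1)]
\item Cores are in bijection with \emph{diagrams} (Theorem \ref{thm:cores}). A diagram records how spaces of simple Lie groups and representations are glued along simple ideals of the isotropy algebra. Its continuous parameters are subject only to a sign condition.
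\item An irreducible space of dimension at least $2$ is given by a list of irreducible cores and Euclidean planes, together with an arbitrary positive semidefinite matrix $\Gamma$ which links the members of the list. The list is unique, and $\Gamma$ is unique up to a finite group. The space is globally homogeneous exactly when the kernel of a certain principal submatrix of $\Gamma$ is rational (Theorem \ref{thm:main}).
\end{enumerate}
The answer is expressed in terms of two classical lists, namely the representations of compact semisimple Lie algebras and the semisimple subalgebras of simple Lie algebras \cite{Dy1,Dy2,Min}. We write it out up to dimension $13$ in Theorems \ref{thm:cores13} and \ref{thm:13}. For non-symmetric metrics it is also the classification up to isometry (Corollary \ref{cor:isometry}).

Several ingredients have antecedents. The extension by $\Gamma$ is the abelian case of the construction of \cite{StNew}. Dividing by a maximal torus of the normalizer is familiar for compact homogeneous spaces, see \cite{BK}. Related submersions are studied in \cite{CMS,MS}, and a canonical abelian reduction of Hermitian naturally reductive spaces is obtained in \cite{BP}. Our use of a Levi decomposition follows \cite{Gor}. Double extensions \cite{MR} and the role of non-compact symmetric pairs appear in \cite{StStr}. For Ledger--Obata spaces the sign condition is due to \cite{NN}.

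\section{Preliminaries}
We begin with standard material, see \cite{Nom,Tri,StStr}. A \emph{model} $M=(\m,T,R)$ consists of a Euclidean space $\m$, a 3-form $T$, also viewed as a map $\Lambda^2\m\to\m$, and a linear map $R:\Lambda^2\m\to\so(\m)$ such that
\begin{gather*}
R(x,y)\cdot T=R(x,y)\cdot R=0,\\
\mf S\,R(x,y)z=\mf S\,T(T(x,y),z),\qquad \mf S\,R(T(x,y),z)=0.
\end{gather*}
Here $\mf S$ is the cyclic sum. Local isomorphism classes of naturally reductive structures correspond to isomorphism classes of models. The \emph{holonomy algebra} $\h=\im(R)$ is contained in the Lie algebra $\aut(M)$ of the compact group $\Aut(M)\subset O(\m)$. A model is \emph{Euclidean} if $T=R=0$. A non-zero model is \emph{irreducible} if it is not a product of two non-zero models. For $T\neq0$ this agrees with irreducibility of the torsion, as used in \cite{StStr,St78}.

A \emph{naturally reductive decomposition} is a Lie algebra $\hat\h\oplus\m$, with $\m$ Euclidean, in which $\hat\h$ is a subalgebra acting on $\m$ by skew-symmetric maps and $T(x,y)=-[x,y]_\m$ is a 3-form. We do not require the action to be faithful. Together with $R(x,y)=-\ad([x,y]_{\hat\h})|_\m$ this gives a model. Conversely, let $M$ be a model and let $\hat\h$ be a subalgebra with $\h\subset\hat\h\subset\aut(M)$. Then
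\[
[h+x,k+y]=[h,k]-R(x,y)+h(y)-k(x)-T(x,y)
\]
makes $\hat\h\oplus\m$ a naturally reductive decomposition with model $M$. For $\hat\h=\h$ it is the \emph{transvection algebra} $\g$.

\begin{theorem}[Kostant, \cite{Kos}]
The metric of $\m$ extends uniquely to an invariant non-degenerate symmetric bilinear form $Q$ on $\g$ with $\h\perp\m$.
\end{theorem}

In particular $\la R(x,y)z,w\ra=-Q([x,y]_\h,[z,w]_\h)$ is symmetric in the two pairs. By a \emph{triple} $(\g,\h,Q)$ we mean a Lie algebra, a subalgebra and an invariant non-degenerate symmetric form, such that $Q$ is positive definite on $\m=\h^\perp$ and $\h$ acts faithfully on $\m$. An element of $\h$ orthogonal to $[\m,\m]_\h$ acts trivially on $\m$, so $[\m,\m]_\h=\h$. Thus the triples are exactly the transvection algebras, and isomorphisms of triples are the same as isomorphisms of models.

Following \cite{StNew} we put
\[
\s(M)=\{A\in\aut(M):[A,\h]=0\}.
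\]
Extending by zero on $\h$ identifies $\s(M)$ with the $Q$-skew derivations of $\g$ which vanish on $\h$. We write $T_x=T(x,\cdot)$, and $U^{\h}$ for the vectors of a module $U$ which are annihilated by $\h$.

\begin{lemma}\label{lem:fixed}
The space $\p=\m^\h$ is a compact subalgebra of $\g$. For $x\in\p$ we have $R(x,\cdot)=0$ and $T_x=-\ad(x)|_\m\in\s(M)$. Any two maximal abelian subalgebras of $\p$ are conjugate under $\Aut(M)$.
\end{lemma}
\begin{proof}
The derivation $\ad(x)$ is $Q$-skew and vanishes on $\h$, so it preserves $\m$ and $\p$. This gives the first two claims, because $Q|_\p$ is an invariant inner product. The maps $\exp\ad(x)$ are automorphisms of $M$, and the last claim follows from the conjugacy of maximal tori.
\end{proof}

\begin{lemma}\label{lem:trace}
If $\mf b\subset\so(\m)$ is an abelian subalgebra and $A\in\so(\m)$ satisfies $[A,\mf b]\subset\mf b$, then $[A,\mf b]=0$.
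\end{lemma}
\begin{proof}
For $B,B'\in\mf b$ we have $\tr([A,B]B')=\tr(A[B,B'])=0$. Take $B'=[A,B]$.
\end{proof}

A model is \emph{regular} if it belongs to a complete simply connected naturally reductive space. This space is then unique and globally homogeneous, and its automorphism group has Lie algebra $\aut(M)\oplus\m$.

\begin{lemma}[cf.\ \cite{Tri,StNew}]\label{lem:regular}
Let $\hat\g=\hat\h\oplus\m$ be any naturally reductive decomposition with model $M$. Then $M$ is regular if and only if the connected subgroup $\hat H$ is closed in the simply connected group $\hat G$.
\end{lemma}
\begin{proof}
If $\hat H$ is closed, take $\hat G/\hat H$. If $M$ is regular, the homomorphism $\hat\g\to\aut(M)\oplus\m$ integrates to an action of $\hat G$ on the complete space, and $\hat H$ is the identity component of a stabilizer.
\end{proof}

\section{Classification of cores}
A model is a \emph{core} if $\m^\h=0$. We first construct cores from diagrams and then show that there are no others.

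\subsection{Diagrams}
\begin{definition}
A \emph{block} $(\g,\mf l,Q)$ consists of a real Lie algebra $\g$ with simple complexification, a proper subalgebra $\mf l$, and a multiple $Q$ of the Killing form which is positive definite on $\n=\mf l^\perp$. We require one of the following:
\begin{enumerate}[(i)]
\item $\g$ is compact and $\mf l$ is its own normalizer;
\item $\g$ is non-compact and $\mf l$ is the fixed algebra of a Cartan involution.
\end{enumerate}
The dimension of the block is $\dim\n$.
\end{definition}

In both cases $\mf l$ acts faithfully on $\n$ and $\n^{\mf l}=0$. The non-compact blocks are the duals of the compact symmetric ones. We write $\mf l=\mf l'\oplus\z(\mf l)$ for the splitting into the semisimple part and the center.

\begin{lemma}\label{lem:blocks}
Let $\g$ be compact and simple. Then $\mf l\mapsto\mf l'$ is a bijection from the conjugacy classes of self-normalizing subalgebras to the conjugacy classes of semisimple subalgebras, including $0$.
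\end{lemma}
\begin{proof}
The normalizer of $\mf l$ is the sum of $\mf l$ and its centralizer. So it equals $\mf l$ exactly when $\z(\mf l)$ is maximal abelian in the centralizer of $\mf l'$. Such a subalgebra exists and is unique up to conjugation in this centralizer.
\end{proof}

Hence the blocks are enumerated by the classification of semisimple subalgebras in \cite{Dy1,Dy2,Min}.

\begin{definition}
Let $\D=\R[\eps]/(\eps^2)$. A \emph{tail} of \emph{weight} $w$ is one of the following algebras $A$ with a linear form $\theta$:
\[
\begin{array}{lll}
A=\R,&\theta(a)=wa,&w\neq0,\\
A=\C,&\theta(a+bi)=wa+vb,&w<0,\ v\geq0,\\
A=\D,&\theta(a+b\eps)=wa+b,&w<0.
\end{array}
\]
\end{definition}

For a compact simple Lie algebra $\f$ let $\kappa$ be minus its Killing form. We equip the Lie algebra $\f\otimes A$ with the invariant non-degenerate form
\begin{equation}\label{eq:tensor}
Q(x\otimes a,y\otimes b)=\kappa(x,y)\,\theta(ab).
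\end{equation}

\begin{definition}\label{def:diagram}
A \emph{diagram} consists of:
\begin{enumerate}[(a)]
\item a compact semisimple Lie algebra $\h'$, possibly zero, whose simple ideals are called \emph{nodes};
\item finitely many blocks $(\g_i,\mf l_i,Q_i)$ with surjective homomorphisms $\pi_i:\h'\to\mf l_i'$;
\item finitely many tails at each node;
\item an orthogonal representation $V$ of $\h'$ with $V^{\h'}=0$, on which the nodes without a $\D$-tail act trivially.
\end{enumerate}
The $i$th block is \emph{attached} to the node $\f$ if $\pi_i(\f)\neq0$. Its \emph{weight} $w$ at $\f$ is then defined by $\pi_i^*Q_i|_\f=w\kappa$. Let $A_\f$ be the product of the algebras of the tails at $\f$ and one copy of $\R$, with $\theta(a)=wa$, for each attached block. Let $\theta_\f:A_\f\to\R$ be the sum of the linear forms and put $d_\f=\dim A_\f-1$. At every node we require:
\begin{enumerate}
\item[(S)] either all weights are positive, or exactly one is negative and the sum of all weights is negative;
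\item[(E)] if no block is attached, then $d_\f\geq1$.
\end{enumerate}
An isomorphism of diagrams is an isomorphism of the algebras $\h'$ together with compatible identifications of the blocks, the tails and the representations. The \emph{graph} of a diagram has as vertices the nodes, the blocks and the isotypic components of $V$. A node is joined to the blocks attached to it and to the components on which it acts non-trivially.
\end{definition}

A compact block has positive weights and a non-compact block has negative weights. The next lemma explains condition (S).

\begin{lemma}\label{lem:sign}
Let $A\neq0$ be a product of copies of $\R$, $\C$ and $\D$, and let $\theta$ be a linear form for which $\theta(ab)$ is non-degenerate. Call the value of $\theta$ on the unit of a factor its weight. Then $\theta(ab)$ is positive definite on $\ker\theta$ if and only if {\rm(S)} holds and every factor $\C$ or $\D$ has negative weight.
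\end{lemma}
\begin{proof}
We have $\ker\theta=1^\perp$. This is positive definite exactly when the form is positive definite, or has index one and $\theta(1)<0$. The factors of $A$ are mutually orthogonal, the factors $\C$ and $\D$ have signature $(1,1)$, and $\theta(1)$ is the sum of the weights. In the second case all factors but one are therefore copies of $\R$ with positive weight, and $\theta(1)<0$ forces the remaining weight to be negative. The converse follows from the same remarks.
\end{proof}

We now associate a triple with a diagram. By (S) a node has at most one $\D$-tail. Let $\mf k$ be the sum of the nodes which have one, and form the orthogonal sum
\[
\mf d=(\mf k\otimes\D)\oplus V=\mf k\oplus\eps\mf k\oplus V.
\]
Let $\mf k$ act on $V$ as given, put $[\eps\mf k,V]=0$, and define $[u,u']\in\eps\mf k$ by
\begin{equation}\label{eq:VV}
Q([u,u'],x)=\la x\cdot u,u'\ra,\qquad u,u'\in V,\ x\in\mf k.
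\end{equation}
This is the double extension of the abelian algebra $V$ by $\mf k$, and $Q$ is invariant \cite{MR}. Define an orthogonal sum of ideals and a subalgebra by
\begin{equation}\label{eq:g}
\g=\bigoplus_i\g_i\ \oplus\bigoplus_{\R\text{- and }\C\text{-tails}}\f\otimes A\ \oplus\ \mf d,
\qquad \h=\h'\oplus\z,\qquad \z=\bigoplus_i\z(\mf l_i).
\end{equation}
Here $\h'$ is embedded diagonally, by $\pi_i$ in the blocks and by $x\mapsto x\otimes1$ in all tails.

\begin{proposition}\label{prop:construct}
For every diagram, $(\g,\h,Q)$ is the triple of a core, and
\begin{equation}\label{eq:m}
\m=\bigoplus_i\n_i\ \oplus\ V\ \oplus\ \bigoplus_\f\f\otimes\ker\theta_\f.
\end{equation}
\end{proposition}
\begin{proof}
For a node $\f$, the non-zero algebras $\pi_i(\f)$ and the tails at $\f$ together form a subalgebra $\f\otimes A_\f$. On it $Q$ is given by \eqref{eq:tensor} with $\theta=\theta_\f$, and $\f\subset\h$ is $\f\otimes1$. The space $\g$ is the orthogonal sum of these subalgebras, $\z$, $V$ and the $\n_i$. This gives \eqref{eq:m}, and $\m$ is positive definite by Lemma \ref{lem:sign}.

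The kernel of the action of $\h$ on $\m$ is an ideal, so it is a sum of nodes and a subspace of $\z$. The algebra $\z$ acts faithfully on $\bigoplus\n_i$, and every node acts non-trivially by (E). So the action is faithful. Finally, no summand in \eqref{eq:m} contains a non-zero fixed vector.
\end{proof}

\subsection{The diagram of a core}
In the next three lemmas $(\g,\h,Q)$ is the triple of a core, so that $\g^\h=\z(\h)$. Since $\h\subset\so(\m)$, the action of $\h$ on $\g$ preserves a positive definite inner product. Let $\mf r$ be the radical of $\g$.

\begin{lemma}\label{lem:levi}
The radical $\mf r$ is nilpotent, and $\h$ is contained in a Levi subalgebra $\mf q$ of $\g$.
\end{lemma}
\begin{proof}
The center of $\g$ lies in $\g^\h\subset\h$ and acts trivially on $\m$, so it is zero. Hence $[\g,\g]=\z(\g)^\perp=\g$. It follows that $\mf r=[\g,\mf r]$, which consists of ad-nilpotent elements.

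A completely reducible group of automorphisms preserves some Levi subalgebra \cite{Mos}. So there is a Levi subalgebra $\mf q$ with $[\h,\mf q]\subset\mf q$. Write $x\in\h$ as $x_{\mf q}+x_{\mf r}$. Then $[x_{\mf r},\mf q]\subset\mf q\cap\mf r=0$, and therefore $x\mapsto x_{\mf r}$ is a homomorphism. Its image is compact and solvable, hence abelian. Thus $x_{\mf r}$ commutes with both components of every element of $\h$, so $x_{\mf r}\in\g^\h\subset\h$. Now $\ad(x_{\mf r})$ is both semisimple and nilpotent, which gives $x_{\mf r}=0$.
\end{proof}

Let $\g_1,\dots,\g_p$ be the simple ideals of $\g$ and let $\mf d$ be the centralizer of their sum. Then $\g=\g_1\oplus\dots\oplus\g_p\oplus\mf d$, and the sum is orthogonal because each $\g_i$ is perfect. With $\mf k=\mf q\cap\mf d$ we have $\mf q=\g_1\oplus\dots\oplus\g_p\oplus\mf k$ and $\mf d=\mf k\oplus\mf r$.

\begin{lemma}\label{lem:d}
The projection of $\h$ to $\mf d$ has image $\mf k$. Moreover, $\mf d$ is the double extension of a Euclidean $\mf k$-module $V$ with $V^{\mf k}=0$, as in \eqref{eq:VV}, with some real weight for each simple ideal of $\mf k$.
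\end{lemma}
\begin{proof}
Let $\mf i=\mf r^\perp\cap\mf d$. This ideal is isomorphic to $(\mf d/\mf r)^*$ as a $\mf d$-module. So $[\mf r,\mf i]=0$ and $\mf i$ is a sum of minimal ideals of $\mf d$. A minimal ideal is simple or abelian, and $\mf d$ has no simple ideals. Hence $\mf i\subset\mf r$. Thus $\mf i$ is isotropic, and $Q$ pairs it perfectly with $\mf k$.

An element of $\mf i$ orthogonal to the projection of $\h\subset\mf q$ is a null vector in $\m$, so it vanishes. Therefore this projection is all of $\mf k$. In particular $\mf k$ is compact. Defining $\eps x\in\mf i$ by $Q(\eps x,y)=\kappa(x,y)$ for $x,y\in\mf k$ identifies $\mf k\oplus\mf i$ with $\mf k\otimes\D$.

The subspace $\mf k\oplus\mf i$ is non-degenerate. Let $V$ be its orthogonal complement in $\mf d$. It is a $\mf k$-module and $\mf r=V\oplus\mf i$. As $V\perp\mf q$, we have $V\subset\m$. So $V$ is positive definite and $V^{\mf k}=0$. The nilpotent algebra $\mf r/\mf i$ inherits an invariant positive definite inner product, so it is abelian. Hence $[V,V]\subset\mf i$, and \eqref{eq:VV} follows from the invariance of $Q$.
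\end{proof}

\begin{lemma}\label{lem:simple}
Let $\mf l_i$ be the projection of $\h$ to $\g_i$. Then $(\g_i,\mf l_i,Q|_{\g_i})$ is a block, or $\g_i=\mf l_i$, or $\g_i=\mf l_i\otimes\C$.
\end{lemma}
\begin{proof}
The space $\n_i=\mf l_i^\perp\cap\g_i$ lies in $\m$. So it is positive definite and has no non-zero $\mf l_i$-fixed vector. This proves the claim if $\g_i$ is compact.

Otherwise $\mf l_i$, being compactly embedded, lies in the fixed algebra $\un$ of a Cartan involution. If $\g_i\otimes\C$ is simple, then $Q|_{\g_i}$ is a multiple of the Killing form, which has opposite signs on $\un$ and $\un^\perp$. Positivity of $\n_i$ gives $\mf l_i=\un$.

In the remaining case $\g_i=\un\otimes\C$. The endomorphisms of $\g_i$ commuting with $\ad(\g_i)$ are the complex scalars, so $Q|_{\g_i}$ has the form \eqref{eq:tensor} for some $\theta\neq0$. If $0\neq x\in\un$ were $\kappa$-orthogonal to $\mf l_i$, then $\n_i$ would contain the indefinite plane $x\otimes\C$. Again $\mf l_i=\un$.
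\end{proof}

\begin{theorem}\label{thm:cores}
The construction \eqref{eq:g} is a bijection from isomorphism classes of diagrams to isomorphism classes of cores. The irreducible factors of a core $C$ correspond to the connected components of its graph and are permuted by $\Aut(C)$. Furthermore,
\begin{equation}\label{eq:dim}
\dim C=\sum_i\dim\n_i+\dim V+\sum_\f d_\f\dim\f,\qquad \s(C)=\z\oplus\so(V)^{\h'}.
\end{equation}
\end{theorem}
\begin{proof}
Given a core, put $\h'=[\h,\h]$. Lemmas \ref{lem:d} and \ref{lem:simple} provide the blocks, the module $V$ and the algebras $\f\otimes A$. In the last case the projection of $\h$ identifies $\f$ with a unique node. For $A=\C$ we arrange $v\geq0$ by complex conjugation.

The center of $\h$ projects into $\z(\mf l_i)$ in each block and to zero elsewhere. Conversely $\z(\mf l_i)\subset\g^\h=\z(\h)$. So $\z(\h)=\z$, and $\m$ is given by \eqref{eq:m}. Lemma \ref{lem:sign} gives (S) and shows that the $\C$- and $\D$-tails have negative weight. Condition (E) holds because $\h$ acts faithfully. Thus the core comes from a diagram.

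Conversely, a diagram is recovered from its triple. The blocks and the $\R$- and $\C$-tails are the simple ideals of $\g$, with the restrictions of $Q$ and the projections of $\h$. The algebra $\mf k$ is the projection of $\h$ to their centralizer, the weights of the $\D$-tails are read off from $Q|_{\mf k}$, and $V=\mf r\cap\m$. Hence an isomorphism of triples induces an isomorphism of diagrams, and the converse is clear. Disjoint unions of diagrams correspond to products of cores, and a factor of a core is a core. This proves the claim about components.

The dimension follows from \eqref{eq:m}. Let $\delta\in\s(C)$. As a $Q$-skew derivation it preserves each simple ideal, as well as $\mf d$, $\mf r$, $\mf i$ and $V=\mf r\cap\m$. It therefore vanishes on the projections of $\h$ to the simple ideals and to $\mf d$. On a simple ideal it is inner, given by an element centralizing this projection. That element lies in $\z(\mf l_i)$ for a block and is zero for a tail. Since $\delta(\mf k)=0$ and $\mf i$ is dual to $\mf k$, we get $\delta(\mf i)=0$ and $\delta|_V\in\so(V)^{\h'}$. Conversely, $\ad(\z)\subset\s(C)$, and by \eqref{eq:VV} every element of $\so(V)^{\h'}$ extends by zero to a derivation.
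\end{proof}

\subsection{Classification of cores up to dimension 13}
For a core $C$ let $\rho(C)$ be the rank of $\s(C)$. For a block this is $\dim\z(\mf l)$.

\begin{notation}
In Table \ref{tab:blocks} each subalgebra $\mf l$ is followed by the pair $(\dim\n,\rho)$. A star marks the symmetric pairs, and $\mf t^k$ is abelian of dimension $k$. In $\g_2$ a subscript is the Dynkin index of $\su(2)$. In $\su(4)$ it gives the decomposition of $\C^4$, and ``ir'' means that $\C^4$ is irreducible.
\end{notation}

\begin{table}[ht]
\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|}
\hline
\g&\mf l\\ \hline\hline
\su(2)&\un(1)^*\,(2,1)\\ \hline
\su(3)&\un(2)^*\,(4,1),\ \ \so(3)^*\,(5,0),\ \ \mf t^2\,(6,2)\\ \hline
\syp(2)&\so(4)^*\,(4,0),\ \ \un(2)^*\,(6,1),\ \ \syp(1)\oplus\un(1)\,(6,1),\\
&\su(2)_{\rm ir}\,(7,0),\ \ \mf t^2\,(8,2)\\ \hline
\g_2&\su(3)\,(6,0),\ \ \so(4)^*\,(8,0),\ \ \un(2)_1\,(10,1),\ \ \un(2)_3\,(10,1),\\
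&\su(2)_4\,(11,0),\ \ \su(2)_{28}\,(11,0),\ \ \mf t^2\,(12,2)\\ \hline
\su(4)&\syp(2)^*\,(5,0),\ \ \un(3)^*\,(6,1),\ \ \s(\un(2)\oplus\un(2))^*\,(8,1),\\
&\so(4)^*\,(9,0),\ \ \su(2)_{2+1+1}\oplus\mf t^2\,(10,2),\ \ \su(2)_{2+2}\oplus\un(1)\,(11,1),\\
&\su(2)_{3+1}\oplus\un(1)\,(11,1),\ \ \su(2)_{\rm ir}\,(12,0),\ \ \mf t^3\,(12,3)\\ \hline
\so(7)&\g_2\,(7,0),\ \ (\so(5)\oplus\so(2))^*\,(10,1),\\
&(\so(4)\oplus\so(3))^*\,(12,0),\ \ \un(3)\,(12,1)\\ \hline
\syp(3)&\syp(2)\oplus\un(1)\,(10,1),\ \ \un(3)^*\,(12,1),\ \ \syp(1)^3\,(12,0)\\ \hline
\su(5)&\s(\un(2)\oplus\un(3))^*\,(12,1),\ \ \syp(2)\oplus\un(1)\,(13,1)\\ \hline
\so(8)&(\so(6)\oplus\so(2))^*\,(12,1)\\ \hline\hline
\so(k+1)&\so(k)^*\,(k,0),\quad 6\leq k\leq13\\ \hline
\su(k+1)&\un(k)^*\,(2k,1),\quad k=4,5,6\\ \hline
\syp(k+1)&(\syp(k)\oplus\syp(1))^*\,(4k,0),\quad k=2,3\\ \hline
\end{array}
\]
\caption{Compact blocks of dimension at most 13.}\label{tab:blocks}
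\end{table}

\begin{lemma}\label{lem:table}
Up to isomorphism and scale, the compact blocks of dimension at most $13$ are those in Table \ref{tab:blocks}.
\end{lemma}
\begin{proof}
For $\dim\g\leq15$ we apply Lemma \ref{lem:blocks}. The non-zero proper semisimple subalgebras are as follows, see \cite{Dy1}.
\begin{itemize}
\item In $\su(3)$: two classes of $\su(2)$.
\item In $\syp(2)$: three classes of $\su(2)$, and $\so(4)$.
\item In $\g_2$: four classes of $\su(2)$, and $\so(4)$ and $\su(3)$.
\item In $\su(4)$: four classes of $\su(2)$, two classes of $\su(2)^2$, and $\su(3)$ and $\syp(2)$.
\end{itemize}
Adding a maximal torus of the centralizer to each of these and to $0$ gives the first five rows.

Let $\dim\g>15$. By the classification of maximal subalgebras \cite{BdS,Dy1,Dy2}, those of codimension at most $13$ are, up to automorphisms, $\g_2\subset\so(7)$ and the starred entries of the remaining rows. Suppose that a self-normalizing $\mf l$ of codimension at most $13$ lies properly in one of them, say $\un$. Then $\mf l$ contains $\z(\un)$ and has codimension at least $2$ in $\un$. So $\dim(\g/\un)\leq11$.

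If $\un'$ is simple, then $\mf l\cap\un'$ defines a block of $\un'$ of dimension at most $13-\dim(\g/\un)$. The first five rows and the list of maximal subalgebras leave
\[
\so(5),\ \su(3),\ \un(3)\subset\so(7),\qquad\so(6)\subset\so(8),\qquad\syp(2)\oplus\un(1)\subset\su(5).
\]
Of these only $\un(3)$ and $\syp(2)\oplus\un(1)$ are self-normalizing.

Otherwise $\un=\syp(2)\oplus\syp(1)\subset\syp(3)$, and $\mf l$ has codimension at most $5$ in $\un$. Its projection to $\syp(2)$ is then $\syp(2)$ or $\syp(1)^2$. This gives $\mf l=\syp(2)\oplus\un(1)$ and $\mf l=\syp(1)^3$, respectively.
\end{proof}

Call a node \emph{thick} if $d_\f\geq1$. By (E) any other node has one attached block and no tail. It is an end of the graph and is determined by that block. In particular, a connected diagram without thick nodes is a single block.

All automorphisms of $\su(2)$ are inner. So to attach a block to a node $\su(2)$ we only have to mark an ideal $\su(2)\subset\mf l$. Let $X_k$ stand for a compact marked block of dimension $k$. For $k\leq10$ Table \ref{tab:blocks} gives
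\begin{equation}\label{eq:marked}
\begin{array}{ll}
X_4:&S^4,\quad\C P^2,\\
X_5:&SU(3)/SO(3),\\
X_6:&Sp(2)/U(2),\quad Sp(2)/Sp(1)U(1),\\
X_7:&Sp(2)/SU(2)_{\rm ir},\\
X_8:&\mathbb HP^2,\quad Gr_2(\C^4),\quad G_2/SO(4)\text{ with either of two markings},\\
X_9:&SU(4)/SO(4),\\
X_{10}:&G_2/U(2)_1,\quad G_2/U(2)_3,\quad SU(4)/SU(2)T^2.
\end{array}
\end{equation}
For $S^4$, $Gr_2(\C^4)$ and $SU(4)/SO(4)$ the two ideals are exchanged by an automorphism. Let $V_k$ be the irreducible real representation of $\su(2)$ of dimension $k\geq3$. It exists when $k$ is odd or divisible by $4$.

By (S), the algebra of a thick node with $d_\f=d$ is one of
\[
A_d\in\{\R^{d+1},\ \R^{d-1}\times\C,\ \R^{d-1}\times\D\}.
\]
A diagram with one thick node $\su(2)$ is written $\la A\mid U_1,U_2,\dots\ra$. Here $A=A_\f$, and the $U_j$ are the attached blocks and the irreducible summands of $V$. Each block uses one factor $\R$ of $A$, and the other factors are tails. With two thick nodes $\su(2)$ we write $\la A,A'\mid U_1,\dots\ra$. A single node $\f$ with only tails is written $\la A\ra_\f$.

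We now go through the connected diagrams of dimension at most $13$ which have a thick node, using \eqref{eq:dim}. Every block and every summand of $V$ in such a diagram has dimension at least $3$.

\vspace{3pt}
\paragraph{\textbf{Case of a thick node $\f\neq\su(2)$}}
Then $d_\f=1$ and $\f$ is $\su(3)$ or $\syp(2)$. At most $5$, respectively $3$, dimensions remain. There is no non-trivial real representation of $\f$ this small, so the diagram is $\la A_1\ra_\f$. From now on all thick nodes are $\su(2)$.

\vspace{3pt}
\paragraph{\textbf{Case of one thick node}}
All blocks are attached to this node, and the blocks and $V$ have total dimension at most $13-3d$. A marked block has dimension at least $4$, so there are at most two blocks. Two blocks force $d=1$, $A_\f=\R^2$ and $V=0$. One block together with $V\neq0$ requires factors $\R$ and $\D$ in $A_\f$. Then $d\geq2$, which leaves only $\la\R\times\D\mid X_4,V_3\ra$. In the other cases there is one block and $V=0$, or there is no block. These are restricted only by the dimension.

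\vspace{3pt}
\paragraph{\textbf{Case of several thick nodes}}
With three or more thick nodes at most $4$ dimensions remain. By connectedness $\su(2)^3$ would act faithfully on them, which is impossible. So there are two thick nodes, and both act on a block or an irreducible summand of dimension at most $7$. By \eqref{eq:marked} such a block is $S^4$. Such a summand is the standard representation $\R^4$ of $\so(4)$, since the other faithful irreducible real representations have dimension at least $8$. At most $3$ dimensions are now left. They can raise one $d_\f$ to $2$, or they can form a summand $V_3$. The node acting on $V_3$ would have $A_\f=\D$, so this is possible only with $\R^4$.

\vspace{1em}
We have proved the following result.

\begin{theorem}\label{thm:cores13}
The irreducible cores of dimension at most $13$ whose blocks are compact are those in Tables \ref{tab:blocks} and \ref{tab:glued}. The others arise by replacing symmetric blocks by their duals. The parameters are the scales of the blocks and the parameters of the tails, subject to {\rm(S)}. They are unique up to permuting the $\R$-tails at a node and exchanging two like blocks or two like nodes.
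\end{theorem}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|}
\hline
\text{diagram}&\text{dimension}&\text{range}\\ \hline\hline
\la A_d\ra_{\su(2)}&3d&1\leq d\leq4\\ \hline
\la A_1\ra_{\su(3)},\quad\la A_1\ra_{\syp(2)}&8,\ 10&\\ \hline
\la\R^2\mid X_k\ra&k+3&4\leq k\leq10\\ \hline
\la A_2\mid X_k\ra&k+6&4\leq k\leq7\\ \hline
\la A_3\mid X_4\ra&13&\\ \hline
\la\R^2\mid X_k,X_l\ra&k+l+3&k+l\leq10\\ \hline
\la\R^{d-1}\times\D\mid V_{k_1},\dots,V_{k_q}\ra&3d+\sum k_j&d,q\geq1,\ \sum k_j\leq13-3d\\ \hline
\la\R\times\D\mid X_4,V_3\ra&13&\\ \hline
\la\R^2,\R^2\mid S^4\ra,\quad\la A_2,\R^2\mid S^4\ra&10,\ 13&\\ \hline
\la\D,\D\mid\R^4\ra,\quad\la\R\times\D,\D\mid\R^4\ra&10,\ 13&\\ \hline
\la\D,\D\mid\R^4,V_3\ra&13&\\ \hline
\end{array}
\]
\caption{Irreducible cores of dimension at most 13 which are not blocks. Each symbol $X_k$ is chosen independently from \eqref{eq:marked}.}\label{tab:glued}
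\end{table}

For example, $\la\R^2\mid S^4\ra$ is the squashed $7$-sphere, $\la\R^2\mid\C P^2\ra$ is Wilking's space and $\la\D\mid V_4\ra$ is the quaternionic Heisenberg group.

\section{Classification of all spaces}
\subsection{Reduction to a core}
Let $M_0=(\m_0,T_0,R_0)$ be a model with triple $(\g_0,\h_0,Q)$. Let $\mf a$ be a Euclidean space with orthonormal basis $(a_\nu)$, and let $J:\mf a\to\s(M_0)$ be a linear map whose image $\mf j$ is abelian. Put $J_\nu=J(a_\nu)$ and identify $\so(\m_0)$ with $\Lambda^2\m_0$. The \emph{extension} of $M_0$ by $J$ is given on $\m=\m_0\oplus\mf a$ by
\begin{equation}\label{eq:ext}
T=T_0+\sum_\nu a_\nu\wedge J_\nu,\qquad R=R_0+\sum_\nu J_\nu\otimes J_\nu.
\end{equation}
It is the product of the Euclidean model $\ker J$ and a $(\mf k,B)$-extension with $\mf k=\mf j$ in the sense of \cite{StNew}.

We need a realization of \eqref{eq:ext}, which also shows that it is a model. Each $J_\nu$ is a skew derivation of $\g_0$, so $Q(J_\nu X,Y)$ is a 2-cocycle. Let $\tilde\g=\g_0\oplus\mf c$ be the central extension by a vector space $\mf c$ with basis $(c_\nu)$ and bracket
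\begin{equation}\label{eq:central}
[X,Y]^\sim=[X,Y]-\sum_\nu Q(J_\nu X,Y)\,c_\nu.
\end{equation}
The algebra $\mf j$ acts on $\tilde\g$ by derivations which vanish on $\mf c$. In $\hat\g=\mf j\ltimes\tilde\g$ put $\hat\h=\mf j\oplus\h_0$ and $a_\nu=c_\nu-J_\nu$. Then $\mf a$ is abelian and commutes with $\hat\h$. For $x,y\in\m_0$ we have
\[
[a_\nu,x]=-J_\nu x,\qquad [x,y]^\sim=[x,y]-\sum_\nu\la J_\nu x,y\ra(a_\nu+J_\nu).
\]
So $\hat\g=\hat\h\oplus\m$ is a naturally reductive decomposition with model \eqref{eq:ext}. The holonomy algebra $\h$ of the extension vanishes on $\mf a$, and \eqref{eq:ext} gives
\begin{equation}\label{eq:hj}
\h+\mf j=\h_0+\mf j\quad\text{in }\so(\m_0).
\end{equation}

\begin{proposition}\label{prop:reduction}
Every model $M$ is the extension of a product $C\times E$ by a map $J$, where $C$ is a core, $E$ is Euclidean and $E^{\mf j}=0$. The data $(C,E,\mf a,J)$ are determined by $M$ up to isomorphism.
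\end{proposition}
\begin{proof}
Let $\mf a$ be a maximal abelian subalgebra of $\p=\m^\h$. Put $\m_0=\mf a^\perp$ and $J(a)=T_a$. By Lemma \ref{lem:fixed} the maps $J(a)$ lie in $\s(M)$, commute with each other and vanish on $\mf a$. So $\h+\mf j$ is a subalgebra of $\aut(M)$ which annihilates $\mf a$. By the same lemma the elements $a+J(a)$ are central in $(\h+\mf j)\oplus\m$.

The quotient by these elements is a naturally reductive decomposition $(\h+\mf j)\oplus\m_0$. Let $M_0$ be its model. For $x,y\in\m_0$ the $\mf a$-component of $T(x,y)$ is $\sum\la J_\nu x,y\ra a_\nu$, and $a_\nu=-J_\nu$ in the quotient. Hence $T_0$ is the restriction of $T$ and $R_0=R-\sum J_\nu\otimes J_\nu$. As $\mf j$ is central in $\h+\mf j$, it lies in $\s(M_0)$. So $M$ is the extension of $M_0$ by $J$.

Let $E=\m_0^{\h_0}$. By \eqref{eq:hj} a vector in $E^{\mf j}$ lies in $\p$. It commutes with $\mf a$ and is orthogonal to it, so it is zero by maximality. Thus $E^{\mf j}=0$.

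By Lemma \ref{lem:fixed}, applied to $M_0$, the space $E$ is a compact Lie algebra. The algebra $\mf j$ acts on it by commuting derivations. On the semisimple algebra $[E,E]$ these are inner, so they annihilate a maximal abelian subalgebra. Since $E^{\mf j}=0$, we get $[E,E]=0$. Hence $\mf b=\{(T_0)_x:x\in E\}$ is an abelian subalgebra of $\so(\m_0)$. For $A\in\mf j$ and $x\in E$ we have $[A,(T_0)_x]=(T_0)_{Ax}$, and this vanishes by Lemma \ref{lem:trace}. The vectors $Ax$ span $E$, so $\mf b=0$. Also $R_0(E,\cdot)=0$ and $\h_0E=0$. Therefore $M_0=C\times E$ with $E$ Euclidean, and $C$ is a core by the definition of $E$.

For uniqueness, let $M$ be any extension as in the statement. Then $\mf a$ is an abelian subalgebra of $\p$. A vector in $\p\cap\m_0$ which commutes with $\mf a$ is annihilated by $\h+\mf j=\h_0+\mf j$, so it lies in $E^{\mf j}=0$. Thus $\mf a$ is maximal abelian in $\p$. The data are recovered from $M$ and $\mf a$ by \eqref{eq:ext}, and $\mf a$ is unique up to $\Aut(M)$ by Lemma \ref{lem:fixed}.
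\end{proof}

\subsection{Regularity}
The holonomy algebra of $C\times E$ has fixed space $E$, so \eqref{eq:dim} gives
\begin{equation}\label{eq:sCE}
\s(C\times E)=\z\oplus\so(V)^{\h'}\oplus\so(E).
\end{equation}
Let $\z_c\subset\z$ be the sum of the $\z(\mf l_i)$ over the compact blocks. Let $\Lambda\subset\z_c$ be the kernel of the exponential map into the product of the corresponding simply connected groups. Since $\z(\mf l_i)$ is the centralizer of $\mf l_i$ in $\g_i$, it generates a closed subgroup. Hence $\Lambda$ is a lattice in $\z_c$.

\begin{proposition}\label{prop:regular}
Let $\xi_\nu$ be the $\z$-component of $J_\nu$. The extension of $C\times E$ by $J$ is regular if and only if
\begin{equation}\label{eq:null}
\{\xi\in\z_c:Q(\xi_\nu,\xi)=0\text{ for all }\nu\}
\end{equation}
is spanned by elements of $\Lambda$. In particular every core is regular.
\end{proposition}
\begin{proof}
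Apply Lemma \ref{lem:regular} to $\hat\g=\mf j\ltimes\tilde\g$. We must decide whether the connected subgroup $H_0$ with Lie algebra $\h_0=\h'\oplus\z$ is closed in the simply connected group $\tilde G$. The subgroup generated by $\h'$ is compact. The subgroup $Z$ generated by $\z$ is the identity component of the center of $H_0$. So $H_0$ is closed if and only if $Z$ is.

Write $\g_0=\g_s\oplus\mf d\oplus E$, where $\g_s$ is the sum of the simple ideals. On $\g_s$ we have $J_\nu=\ad(\xi_\nu)$. Define $P:\g_s\to\mf c$ by $P(X)=\sum Q(\xi_\nu,X)c_\nu$. On $\g_s$ formula \eqref{eq:central} reads $[X,Y]^\sim=[X,Y]-P[X,Y]$. So $X\mapsto X-P(X)$ embeds $\g_s$ as an ideal of $\tilde\g$, complementary to the ideal $\mf d\oplus E\oplus\mf c$. Hence $\tilde G=G_s\times(K\ltimes U)$, where $U$ is simply connected and nilpotent and contains $\exp(\mf c)\cong\mf c$ as a closed subgroup. In these coordinates
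\[
Z=\{(\exp\xi,P\xi):\xi\in\z\}.
\]

The subgroup $\exp(\z)\subset G_s$ is closed. It is equal to $\z/\Lambda$, because in a non-compact block the subgroup with Lie algebra $\mf l_i$ is a deformation retract of the simply connected group. So $Z$ is closed if and only if its preimage in $\z\oplus\mf c$ is closed. This preimage is $\{(\xi,c):P\xi-c\in P(\Lambda)\}$, which is closed exactly when $P(\Lambda)$ is closed in $\mf c$. A finitely generated subgroup of a vector space is closed if and only if its rank equals the dimension of its span. For $P(\Lambda)$ this says that $\Lambda\cap\ker P$ spans $\z_c\cap\ker P$.
\end{proof}

\subsection{Classification in arbitrary dimension}
\begin{definition}
A \emph{factor} is an irreducible core or the Euclidean plane $\R^2$. For each isomorphism class of factors fix a representative $N$ and a maximal abelian subalgebra $\mf t(N)\subset\s(N)$, of dimension $\rho(N)$. Let $W(N)$ be the group of transformations of $\mf t(N)$ induced by its normalizer in $\Aut(N)$.

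For a list $N_1,\dots,N_r$ of factors put $\mf t=\bigoplus\mf t(N_j)$. Let $W$ be the group generated by the $W(N_j)$ and the permutations of equal factors. A symmetric tensor $\Gamma\in S^2\mf t$ is \emph{connected} if it is not block diagonal with respect to any partition of the list into two non-empty parts.
\end{definition}

The group $W$ is finite by Lemma \ref{lem:trace} and the compactness of $\Aut(N)$. A positive semidefinite $\Gamma$ of rank $d$ can be written as $\sum_{\nu=1}^dJ_\nu\otimes J_\nu$, and the $J_\nu\in\mf t$ are unique up to $O(d)$. We denote the extension \eqref{eq:ext} of $N_1\times\dots\times N_r$ by $M(N_1,\dots,N_r;\Gamma)$.

The form $Q$ identifies $\z_c$ with its dual. So the $S^2\z_c$-component of $\Gamma$ is a bilinear form $\Gamma_c$ on $\z_c$, and its kernel is \eqref{eq:null}.

\begin{theorem}\label{thm:main}
Consider all non-empty lists of factors $N_1,\dots,N_r$ together with a connected positive semidefinite $\Gamma\in S^2\mf t$, except for the single factor $\R^2$ with $\Gamma=0$.
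\begin{enumerate}[\rm(i)]
\item The model $M(N_1,\dots,N_r;\Gamma)$ is irreducible, of dimension $\sum\dim N_j+\rank\Gamma$. Every irreducible model of dimension at least $2$ is of this form.
\item Two of these models are isomorphic if and only if their lists agree up to order and their tensors lie in the same $W$-orbit.
\item The model is regular if and only if $\ker\Gamma_c$ is spanned by elements of $\Lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $N_1\times\dots\times N_r=C\times E$, where $E$ is the product of the planes. By \eqref{eq:sCE} the algebra $\mf t$ is maximal abelian in $\s(C\times E)$.

We first allow disconnected tensors and assume only that $E^{\mf j}=0$. Suppose that two such models are isomorphic. By Proposition \ref{prop:reduction} and Theorem \ref{thm:cores} their lists agree, and some $\phi\in\Aut(C\times E)$ maps $\Gamma$ to $\Gamma'$. Both $\phi(\mf t)$ and $\mf t$ are maximal abelian in the centralizer of $\mf j'=\im\Gamma'$ in $\s(C\times E)$. After composing $\phi$ with an automorphism which fixes $\mf j'$ pointwise, we may assume that $\phi(\mf t)=\mf t$. Then $\phi$ permutes the irreducible factors of $C$. It also permutes the planes, as they are the irreducible $\mf t$-submodules of $E$. So $\phi$ acts on $\mf t$ by an element of $W$. Conversely, tensors in one $W$-orbit clearly give isomorphic models. This proves (ii), because the data in the theorem satisfy $E^{\mf j}=0$.

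Let $M$ be irreducible of dimension at least $2$, and take its data from Proposition \ref{prop:reduction}. Then $\ker J=0$, since it splits off as a Euclidean factor. The space $E$ has even dimension, because $\mf j$ is abelian and $E^{\mf j}=0$. After a conjugation we have $\mf j\subset\mf t$, so $M=M(N_1,\dots,N_r;\Gamma)$. The tensor $\Gamma$ is connected, as otherwise \eqref{eq:ext} is a product. The excluded case is the reducible model $\R^2$.

Conversely, suppose that $M(N_1,\dots,N_r;\Gamma)=M'\times M''$ with both factors non-zero. By uniqueness in Proposition \ref{prop:reduction}, its data are the product of the data of $M'$ and $M''$. As $J$ is injective, both $C'\times E'$ and $C''\times E''$ are non-zero. By the argument for (ii), the $W$-orbit of $\Gamma$ contains a disconnected tensor. But $W$ preserves connectedness. This contradiction completes the proof of (i). Part (iii) is Proposition \ref{prop:regular}.
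\end{proof}

\begin{remark}
The types I and II of \cite{StStr} occur within the same families. For example, take $N=SU(3)/T^2$ and $\Gamma$ of rank $2$. If $\Gamma$ is the inverse of $Q|_{\mf t}$, then $R=0$ and we obtain the flat connection on $SU(3)$, which has type I. The other choices give structures of type II on $SU(3)$. This is why no parameter values have to be removed in Theorem \ref{thm:main}.
\end{remark}

\begin{corollary}\label{cor:isometry}
The isometry classes of simply connected naturally reductive Riemannian homogeneous spaces which are de Rham irreducible and not symmetric correspond bijectively to the isomorphism classes of regular models in Theorem \ref{thm:main} whose metric is not symmetric.
\end{corollary}
\begin{proof}
Consider a regular irreducible model. Its de Rham distributions are invariant under the connected isometry group, so they are parallel for the naturally reductive connection as well. Let $\m=\m_1\oplus\m_2$ be a splitting into sums of these distributions. The difference $T/2$ of the two connections preserves $\m_1$ and $\m_2$, so $T(\m_1,\m_2)=0$. The pair symmetry gives $R(\m_1,\m_2)=0$. The first Bianchi identity then gives $R(\m_1,\m_1)\m_2=R(\m_2,\m_2)\m_1=0$. So the model is the product of $\m_1$ and $\m_2$, and one of them is zero. Hence the metric is flat or de Rham irreducible.

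Conversely, a de Rham irreducible space has an irreducible model. By \cite[Thm.~2.1]{OR}, a simply connected irreducible naturally reductive space has only one naturally reductive connection, unless it is a sphere, a Lie group with a bi-invariant metric, or the symmetric dual of such a group. All these exceptions are symmetric.
\end{proof}

\subsection{Classification up to dimension 13}
To make Theorem \ref{thm:main} explicit it remains to find $\rho(N)$ and $W(N)$ for the cores of Theorem \ref{thm:cores13}. For the plane we have $\rho=1$ and $W=\{\pm1\}$.

\vspace{3pt}
\paragraph{\textbf{The factor is a block}}
The number $\rho$ is given in Table \ref{tab:blocks}, and dual blocks have the same $\rho$ and $W$. We always have $-1\in W$. If $\mf l$ has maximal rank, this follows from the Chevalley involution. For the three other entries with $\rho>0$ it follows from complex conjugation in $\su(4)$ or $\su(5)$. So $W=\{\pm1\}$ if $\rho=1$. If $\mf l$ is a maximal torus, then $W$ is the automorphism group of the root system. For $SU(4)/SU(2)T^2$ we take the automorphisms of the root system which preserve the roots of $\su(2)$. On $\z(\mf l)=\{i\,\mathrm{diag}(a,a,b,c):2a+b+c=0\}$ they induce the group generated by $-1$ and $b\leftrightarrow c$.

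\vspace{3pt}
\paragraph{\textbf{The factor is in Table \ref{tab:glued}}}
By \eqref{eq:dim} the contributions of the blocks and of the isotypic components of $V$ to $\rho$ add up. The commutant of $V_k^{\oplus m}$ in the orthogonal group is $O(m)$ for odd $k$ and $Sp(m)$ for even $k$. So this component contributes $\lfloor m/2\rfloor$ or $m$, respectively. The diagrams $\la A\ra_\f$ and those with two thick nodes have $\rho=0$.

In the remaining cases an automorphism of the diagram is trivial on the thick node after composing with an inner one. The block automorphisms found above preserve the markings, so they extend to the diagram. Hence $W$ is generated by the groups of the blocks, the signed permutations of the torus of each isotypic component, and the exchange of the two blocks in $\la\R^2\mid X_k,X_k\ra$ when they are isomorphic with equal scale.

\vspace{1em}
If $\Gamma\neq0$ is connected, then every factor has $\rho>0$. Conversely, for such a list a generic positive semidefinite tensor of any rank between $1$ and $\dim\mf t$ is connected. We obtain the following classification.

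\begin{theorem}\label{thm:13}
Let $2\leq n\leq13$. The irreducible models of dimension $n$ are the $n$-dimensional cores of Theorem \ref{thm:cores13} and the models $M(N_1,\dots,N_r;\Gamma)$ in which each $N_j$ is $\R^2$ or a core of Theorem \ref{thm:cores13} with $\rho(N_j)>0$, and $\Gamma$ is connected and positive semidefinite with
\[
1\leq\rank\Gamma=n-\sum_j\dim N_j\leq\sum_j\rho(N_j).
\]
The tensor $\Gamma$ is unique up to the group $W$ described above. For $n\leq10$ the lists which occur are shown in Table \ref{tab:ext}.
\end{theorem}

\begin{notation}
In Table \ref{tab:ext} we write $F=SU(3)/T^2$. Each occurrence of $\Sigma$, $Y$ and $Z$ is chosen independently from
\begin{gather*}
\Sigma\in\{S^2,\R^2\},\qquad Z\in\{\la\R^2\mid\C P^2\ra,\ \la\D\mid V_4\ra\},\\
Y\in\{\C P^3,\ Sp(2)/U(2),\ Sp(2)/Sp(1)U(1),\ F\}.
\end{gather*}
Every symmetric block may be replaced by its dual.
\end{notation}

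\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|l|}
\hline
n&\rank\Gamma&N_1\times\dots\times N_r\\ \hline\hline
3&1&\Sigma\\ \hline
5&1&\Sigma^2,\quad\C P^2\\ \hline
6&2&\Sigma^2\\ \hline
7&1&\Sigma^3,\quad\Sigma\times\C P^2,\quad Y\\ \hline
8&1&Z\\
&2&\Sigma^3,\quad\Sigma\times\C P^2,\quad F\\ \hline
9&1&\Sigma^4,\quad\Sigma^2\times\C P^2,\quad\C P^2\times\C P^2,\quad\Sigma\times Y,\quad Sp(2)/T^2,\\
&&\C P^4,\quad Gr_2(\C^4)\\
&3&\Sigma^3\\ \hline
10&1&\Sigma\times Z,\quad\la\R^2\mid X_6\ra,\quad\la\D\mid V_3,V_3\ra\\
&2&\Sigma^4,\quad\Sigma^2\times\C P^2,\quad\C P^2\times\C P^2,\quad\Sigma\times Y,\quad Sp(2)/T^2\\ \hline
\end{array}
\]
\caption{Irreducible models of dimension $2\leq n\leq10$ which are not cores.}\label{tab:ext}
\end{table}

For instance, the irreducible models of dimension $9$ with $T\neq0$ are those in Table \ref{tab:ext} together with the cores
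\[
\la A_3\ra_{\su(2)},\qquad\la\R^2\mid X_6\ra,\qquad\la\D\mid V_3,V_3\ra,\qquad\la\R\times\D\mid V_3\ra,
\]
where again symmetric blocks may be dualized.

\begin{remark}
In dimension $8$ the diagram $\la\C\ra_{\su(3)}$ with $v>0$ has non-zero torsion. Indeed, $\ker\theta$ is spanned by $e=v-wi$, and $\theta(e^3)=-2vw(v^2+w^2)$. These connections on $SL(3,\C)/SU(3)$ are known, see \cite{OR,MS}. They should be added to the discussion of this pair in \cite[Sec.~3.2]{St78}, where only real multiples of the Killing form of $\mf{sl}(3,\C)$ are considered.
\end{remark}

\end{document}
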